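\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Proof{\noindent{\it Proof -- }}
\def\<{\langle}
\def\>{\rangle}
\def\FF{{\mathcal F}}
\def\PSL{{\rm PSL}}
\def\Sz{{\rm Sz}}

\title{Subquadratic versions of Barrington's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Boolean formula of size $s$, balanced or not, is computed
by a permutation branching program of width five and length at most
$s^{1.99}$, or $s^{1.97}$ in the absence of parity gates. For formulas of
depth $d$, the length $4^d$ in Barrington's theorem is reduced to
$(2+\sqrt2)^d<2^{1.772\,d}$. This improves the exponent $1.811$ of Cai and
Lipton [SIAM J. Comput. 23 (1994), 563--572]. For formulas without parity
gates, the same bounds hold over every finite nonsolvable group.
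\end{abstract}

\maketitle

\section{Introduction}

A \emph{program} over a finite group $G$ is a product of factors, each of
which takes one of two values in $G$ according to one input bit. Its
\emph{length} is the number of factors. When $G$ permutes $w$ points, one
speaks of a \emph{permutation branching program} of \emph{width} $w$.

Barrington \cite{Bar} proved that a Boolean formula of depth $d$ is computed by
such a program of width five and length $4^d$, and that any nonsolvable group
allows a length $2^{O(d)}$. For a balanced formula with $s=2^d$ leaves, the
first bound is $s^2$.

Cai and Lipton \cite{CL} lowered it to $s^{1.811\ldots}$, again for balanced
formulas and width five. This is the best bound in that width which we have
found in the literature. Cleve \cite{Cle} reached $O(s^{1+\epsilon})$, and the
balance condition can be removed from his result \cite{BCE}, but the width
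tends to infinity as $\epsilon\to0$. In width five, an arbitrary formula can be
handled by rebalancing it first. With Khrapchenko's depth bound
$1.73\log_2s$ (see \cite{Juk}), this leads to an exponent of about $3.13$.
One would like to know whether all formulas have a subquadratic simulation in
width five, and whether the answer depends on the nonsolvable group.

We prove that such a simulation exists, and that for formulas over
$\wedge,\vee,\neg$ it exists over every nonsolvable group. We also lower the
exponent for balanced formulas to $\log_2(2+\sqrt2)=1.7715\ldots$. We do not
determine the optimal exponents, and the possibility of a length
$s^{1+\epsilon}$ in a fixed width remains open.

As in \cite{MR,Bar}, a conjunction is computed by a commutator. The saving
comes from the fact that one of its arguments matters only modulo the
centralizer of the other. We introduce programs whose output is prescribed
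only up to such a coset, and show that they can be combined recursively, with
three calls instead of four. The unwanted factor is removed by running a
program backwards, a device which goes back to Bennett \cite{Ben}. Each step
takes place in a small metabelian subgroup such as $S_3$ or $A_4$. Programs
over these groups were studied in \cite{Bar3,BST}.

\section{Notations and background}

\subsection{Formulas}

Boolean functions take their values in $\{0,1\}$. We write $ab$ for
$a\wedge b$ and $a\oplus b$ for the sum modulo $2$. A \emph{formula} is a
binary tree whose leaves are variables and whose gates are $\wedge$, $\vee$ or
$\oplus$. Negations may be inserted anywhere and are not counted, so that all
binary connectives are allowed. The \emph{size} is the number of leaves, and
the \emph{depth} is the largest number of gates on a path. Constants have size
$0$. A \emph{De Morgan formula} is one without $\oplus$.

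\subsection{Programs}

An \emph{instruction} over $G$ is a triple $(i,g_0,g_1)$ with $g_0,g_1\in G$.
Its value on the input $\xi\in\{0,1\}^n$ is $g_{\xi_i}$. A program is a sequence
of instructions and constants of $G$, and its output is the product of their
values. Only instructions count in the length, since a constant can be absorbed
into a neighbouring instruction. A program \emph{decides} $f$ if, for some
$X\subseteq G$, its output lies in $X$ exactly when $f=1$.

We use the same letter for a program and for its output. Thus $AB$ is a
concatenation, and $A^{-1}$, obtained by reversing $A$ and inverting its
entries, has the same length as $A$. For a Boolean function $f$, the
expression $g^f$ is equal to $g$ where $f=1$ and to $1$ elsewhere. Permutations
are multiplied from left to right, and $[g,h]=g^{-1}h^{-1}gh$.

\section{Strict and loose programs}

\subsection{Frames}

A \emph{frame} of $G$ is a pair $(x,N)$, where $N\neq1$ is an abelian subgroup
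and $x$ is an element which normalizes $N$ and commutes with no nontrivial
element of $N$. In this case $\<x\>\cap N=1$. Moreover,
\begin{equation}\label{e:bij}
m\longmapsto [x,m]=(x^{-1}m^{-1}x)\,m
\end{equation}
is an endomorphism of $N$ with trivial kernel, hence a bijection.

A nonempty set $\FF$ of frames is \emph{closed} if, for each $(x,N)\in\FF$,
there is a frame $(x',N')\in\FF$ such that $x$ is conjugate in $G$ to an
element of $N'$.

For example, let $V$ be the Klein four-group on $\{1,2,3,4\}$. The frames
\begin{equation}\label{e:A5}
\big((123),\,V\big),\quad
\big((12)(45),\,\<(123)\>\big),\quad
\big((25)(34),\,\<(12345)\>\big)
\end{equation}
form a closed set in $A_5$, because every element of $A_5$ is conjugate to an
element of one of the three subgroups.

\subsection{Two measures of length}\label{s:measures}

Fix a closed set $\FF$. Given $(x,N)\in\FF$ and $z\in N$, a program is
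\emph{strict} for $f$, with target $z$, if its output is $z^f$. It is
\emph{loose} if its output is
\begin{equation}
x^e z^f\,,
\end{equation}
where the integer $e$ may depend on the input in any way. If $z\ne1$, a loose
program decides $f$, with $X=\<x\>z$.

Let $C(f)$ be the least number such that $f$ has a strict program of at most
this length for every frame of $\FF$ and every target. Define $D(f)$ likewise
with loose programs. Both vanish on constants and are at most $1$ on variables.
Since $z^{1-f}=(z^{-1})^fz$, both are invariant under negation of $f$.

Closedness is used as follows. If $(x,N)\in\FF$ and $y$ is conjugate to $x$,
then conjugating a strict program by a constant produces a program with output
$y^f$ and length at most $C(f)$.

\begin{lemma}\label{l:and}
For all Boolean functions $a,b$,
\begin{equation}\label{e:and}
D(ab)\le 2D(a)+C(b)\,,\qquad C(ab)\le 2D(a)+2C(b)\,.
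\end{equation}
If $uv=0$, then
\begin{equation}\label{e:sum}
D(u\oplus v)\le C(u)+D(v)\,,\qquad C(u\oplus v)\le C(u)+C(v)\,.
\end{equation}
\end{lemma}

\Proof
Let $(x,N)\in\FF$ and $z\in N$. By \eqref{e:bij}, there is $m\in N$ such that
$m^{-1}xm=xz$. Take a loose program $A=x^em^a$ of length at most $D(a)$, and a
program $B=x^b$ of length at most $C(b)$. The factor $x^e$ commutes with $B$,
so that
\begin{equation}\label{e:key}
A^{-1}BA=m^{-a}x^bm^a=(xz^a)^b=x^bz^{ab}\,.
\end{equation}
Hence $A^{-1}BA$ is loose for $ab$, and $B^{-1}A^{-1}BA$ is strict.

For \eqref{e:sum}, append a strict program $z^u$ to a loose or strict program
for $v$, and note that $z^vz^u=z^{u\oplus v}$ when $uv=0$.
\qed

\subsection{An example}\label{s:example}

In the first frame of \eqref{e:A5}, take $m=(12)(34)$, so that $z=(13)(24)$.
As $x=(123)$ fixes the point $4$, a loose program for $f$ sends $4$ to $4$ when
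$f=0$, and to $2$ when $f=1$. It is therefore a permutation branching program
of width five, with one initial state and one accepting state. For two
variables $a,b$, the program \eqref{e:key} has length three. On the input
$a=b=1$, it follows the path $4\to3\to1\to2$.

\section{Simulation of De Morgan formulas}

In this section, $\FF$ is any closed set of frames.

\subsection{Formulas of given depth}

\begin{theorem}\label{t:depth}
If $f$ has a De Morgan formula of depth at most $d$, then
\begin{equation}\label{e:depth}
D(f)\le(2+\sqrt2)^d\,,\qquad C(f)\le\sqrt2\,(2+\sqrt2)^d\,.
\end{equation}
\end{theorem}

\Proof
The case $d=0$ is clear. Up to negations, the last gate is a conjunction of two
formulas of depth at most $d-1$. The result follows by induction from
\eqref{e:and}, since $2+2\sqrt2=\sqrt2\,(2+\sqrt2)$.
\qed

\subsection{Cutting a formula}\label{s:cut}

For an unbalanced formula, we cut at a suitable inner gate, in the manner of
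Spira \cite{Spi} and Brent \cite{Bre}. In this subsection parity gates are
allowed, as they will be needed later.

Let $f$ be given by a formula of size $s\ge2$, and let $\frac12\le\theta<1$.
Descend from the root, always to a child of largest size, and stop at the first
subformula $a$ of size at most $\theta s$. Let $b$ be its sibling. After moving
negations into $a$, $b$ and the part of the formula above them, we have
\begin{equation}
f=\varphi(ab)\qquad\text{or}\qquad f=\varphi(a\oplus b)\,,
\end{equation}
where $\varphi(Y)$ is a formula containing the new variable $Y$ exactly once.
Let $ps$ be the size of $a$, let $rs$ be the number of leaves of $\varphi$
other than $Y$, and put $q=1-p$. The parent of $a$ has size greater than
$\theta s$, so that
\begin{equation}
\theta/2<p\le\theta\,,\qquad r<1-\theta\le q\,.
\end{equation}
The size of $b$ is $(q-r)s\le ps$.

Each gate on the path from $Y$ to the root is an affine function modulo $2$ of
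its argument on this path. The slope is $1$ for a parity gate. For the other
gates, it is the second argument or its negation. Therefore
\begin{equation}
\varphi(Y)=\varphi(0)\oplus PY\,,
\end{equation}
where $P$ is the product of the slopes. Both $P$ and $\varphi(0)$ have formulas
of size at most $rs$. We can now write
\begin{equation}\label{e:cut}
f=u\oplus ka\,,
\end{equation}
with the following functions and bounds on their sizes:
\begin{equation}\label{e:table}
\begin{array}{c|cc|cc|cc}
f & u & \text{size} & k & \text{size} & u\oplus k & \text{size}\\ \hline
\varphi(ab) & \varphi(0) & rs & Pb & qs & \varphi(b) & qs\\
\varphi(a\oplus b) & \varphi(b) & qs & P & rs & \varphi(\neg b) & qs
\end{array}
\end{equation}
All these sizes are smaller than $s$.

For a De Morgan formula, only the first line occurs, and all the formulas in it
are De Morgan formulas. Furthermore, $\varphi$ is either nondecreasing in $Y$
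for all inputs, or nonincreasing for all inputs. Replacing $f$ by $\neg f$ if
necessary, we may assume that it is nondecreasing. Then $\varphi(0)P=0$, so the
two terms of \eqref{e:cut} have product zero.

\subsection{Formulas of given size}

\begin{theorem}\label{t:size}
If $f$ has a De Morgan formula of size at most $s$, then
\begin{equation}
D(f)\le s^{1.97}\,,\qquad C(f)\le 1.38\,s^{1.97}\,.
\end{equation}
\end{theorem}

\Proof
Put $\alpha=1.97$ and $\kappa=1.38$. We argue by induction on $s$, the cases
$s\le1$ being clear. Cut the formula with $\theta=0.7$. Then $r<0.3$, and
$t=\max(p,q)$ lies in $[0.5,0.7]$.

Apply \eqref{e:sum} to \eqref{e:cut}, and then \eqref{e:and} to the product
$ka$. To bound $D$, compute the smaller factor by a loose program. To bound
$C$, do so with the larger one. By the induction hypothesis,
\begin{align}
s^{-\alpha}D(f)&\le\kappa\,0.3^\alpha+\kappa t^\alpha+2(1-t)^\alpha\,,
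\label{e:rowD}\\
s^{-\alpha}C(f)&\le\kappa\,0.3^\alpha+2t^\alpha+2\kappa(1-t)^\alpha\,.
\label{e:rowC}
\end{align}
The right-hand sides are convex in $t$, so only the endpoints need to be
checked. We have
\begin{equation}
0.3^\alpha<0.0934\,,\qquad 0.5^\alpha<0.2553\,,\qquad 0.7^\alpha<0.4953\,.
\end{equation}
At $t=0.5$ and $t=0.7$ respectively, the right-hand side of \eqref{e:rowD} is
less than $0.9919$ and $0.9993$, and that of \eqref{e:rowC} is less than
$1.3442$ and $1.3773$.
\qed

\section{Parity gates}

We now suppose that each frame $(x,N)$ of the closed set $\FF$ satisfies
\begin{equation}\label{e:even}
x^2=1\qquad\text{or}\qquad z^2=1\ \text{for all }z\in N\,.
\end{equation}
This is the case for \eqref{e:A5}.

\subsection{Three more inequalities}

\begin{lemma}
For all Boolean functions $u,v,k,a$,
\begin{equation}\label{e:xor}
D(u\oplus v)\le C(u)+D(v)\,,\qquad C(u\oplus v)\le 2C(u)+C(v)\,,
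\end{equation}
\begin{equation}\label{e:mux}
C(u\oplus ka)\le 2D(a)+C(u)+C(k)+\max\{C(k),C(u\oplus k)\}\,.
\end{equation}
\end{lemma}

\Proof
Fix a frame $(x,N)$ and a target $z$. If $z^2=1$, then $z^vz^u=z^{u\oplus v}$
for all $u,v$, so the programs used for \eqref{e:sum} work without the
condition $uv=0$. They meet the bounds \eqref{e:xor}. Combined with
\eqref{e:and}, they give a strict program for $u\oplus ka$ of length at most
$C(u)+2D(a)+2C(k)$.

Suppose now that $x^2=1$. Choose $m$ as in Lemma \ref{l:and} and put
$y=xz=m^{-1}xm$. Then $y^2=1$, so that $xzx=z^{-1}$. Checking the cases $u=0$
and $u=1$, we find
\begin{equation}
(x^ez^v)\,y^u=x^{e+u}z^{u\oplus v}\,,\qquad x^uz^vy^u=z^{u\oplus v}\,,
\end{equation}
which proves \eqref{e:xor}. Finally, let $w=u\oplus k$, let $A=x^em^a$ be a
loose program for $a$, and consider
\begin{equation}
x^w\,(A^{-1}x^kA)\,y^u\,.
\end{equation}
When $a=0$, this is $x^wx^ky^u=x^uy^u=z^u$. When $a=1$, it is
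$x^wy^ky^u=x^wy^w=z^w$. It is thus a strict program for $u\oplus ka$, of length
at most $2D(a)+C(u)+C(k)+C(w)$.
\qed

\subsection{The full binary basis}

\begin{theorem}\label{t:full}
Under the assumption \eqref{e:even}, the bounds \eqref{e:depth} hold for all
formulas of depth at most $d$. If $f$ has a formula of size at most $s$, then
\begin{equation}
D(f)\le s^{1.99}\,,\qquad C(f)\le 1.4\,s^{1.99}\,.
\end{equation}
\end{theorem}

\Proof
For the depth, a parity gate is covered by \eqref{e:xor}, since $1+\sqrt2$ and
$3$ are both smaller than $2+\sqrt2$.

For the size, put $\alpha=1.99$ and $\kappa=1.4$, and argue again by induction.
We shall use the upper bounds
\begin{equation}
\begin{array}{c|ccccc}
t & 0.25 & 0.3 & 0.375 & 0.42 & 0.5\\
t^\alpha< & 0.0634 & 0.0911 & 0.1421 & 0.1780 & 0.2518\\ \hline
t & 0.58 & 0.625 & 0.7 & 0.75 & \\
t^\alpha< & 0.3383 & 0.3925 & 0.4918 & 0.5642 &
\end{array}
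\end{equation}

To bound $D(f)$, cut with $\theta=0.7$ and use $D(f)\le C(u)+D(ka)$. In the
first line of \eqref{e:table}, this gives \eqref{e:rowD} as before. In the
second line, the two ways of applying \eqref{e:and} bound $s^{-\alpha}D(f)$ by
\begin{equation}
\kappa q^\alpha+\kappa p^\alpha+2r^\alpha
\qquad\text{and}\qquad
\kappa q^\alpha+2p^\alpha+\kappa r^\alpha\,.
\end{equation}
As $r\le q$ and $\kappa\le2$, the first expression is at most
$\kappa r^\alpha+\kappa p^\alpha+2q^\alpha$. Hence \eqref{e:rowD} holds in this
case too. Its right-hand side is less than $0.984$ at $t=0.5$ and less than
$0.999$ at $t=0.7$, so that $D(f)\le s^\alpha$.

To bound $C(f)$, cut with $\theta=0.75$ instead. Now $r<0.25$ and
$0.375<p\le0.75$. In both lines of \eqref{e:table}, inequality \eqref{e:mux}
yields
\begin{equation}
s^{-\alpha}C(f)\le 2p^\alpha+2\kappa(1-p)^\alpha+\kappa\,0.25^\alpha\,.
\end{equation}
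This convex function of $p$ is less than $1.393$ at $0.42$ and less than
$1.395$ at $0.75$. We may therefore assume that $p\le0.42$.

If $f=\varphi(ab)$, then \eqref{e:xor} and \eqref{e:and} give
$C(f)\le2C(u)+2D(k)+2C(a)$, whence
\begin{equation}
s^{-\alpha}C(f)\le 2\kappa\,0.25^\alpha+2(1-p)^\alpha+2\kappa p^\alpha\,.
\end{equation}
This is convex as well, and less than $1.361$ at $0.375$ and at $0.42$.

If $f=\varphi(a\oplus b)=\varphi(0)\oplus P(a\oplus b)$, the same inequalities
give
\begin{equation}
C(f)\le 2C(\varphi(0))+2C(P)+2\big(C(b)+D(a)\big)\,.
\end{equation}
Since $a$ and $b$ have size at most $0.42\,s$, we obtain
\begin{equation}
s^{-\alpha}C(f)\le4\kappa\,0.25^\alpha+2(\kappa+1)\,0.42^\alpha<1.21\,.
\end{equation}
In all cases, $C(f)\le\kappa s^\alpha$.
\qed

\medskip

Applying Theorems \ref{t:size} and \ref{t:full} to the frames \eqref{e:A5}, and
reading loose programs as in Section \ref{s:example}, we arrive at the
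announced statement.

\begin{corollary}\label{c:five}
A formula of size $s$ and depth $d$ is computed by a permutation branching
program of width five and length at most
\begin{equation}
\min\big\{(2+\sqrt2)^d,\ s^{1.99}\big\}\,.
\end{equation}
For a De Morgan formula, $1.99$ can be replaced by $1.97$. If the bounds are
multiplied by $\sqrt2$, the output can be required to be $z^f$, where $f$ is the
function computed and $z$ is any prescribed element of $A_5$.
\qed
\end{corollary}

\section{Further developments}

\subsection{Arbitrary nonsolvable groups}

A \emph{minimal simple group} is a finite nonabelian simple group whose proper
subgroups are all solvable. By a theorem of Thompson \cite[Corollary 1]{Tho},
such a group is one of
\begin{equation}
\PSL_2(2^\ell),\quad \Sz(2^\ell),\quad \PSL_2(3^\ell),\quad
\PSL_2(\ell),\quad \PSL_3(3)\,,
\end{equation}
where $\ell$ is a prime, odd in the second and third cases and at least $5$ in
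the fourth. The facts about their subgroups used below are classical; see
\cite[II.8]{Hup} and \cite{Suz}.

\begin{lemma}\label{l:min}
Every minimal simple group has a closed set of frames.
\end{lemma}

\Proof
An involution which inverts a nontrivial cyclic group of odd order forms a frame
with it. So does an element $c$ of order $3$ of $A_4$ with the four-group $V$.

In $\PSL_2(2^\ell)$ and $\Sz(2^\ell)$, let $U$ be the centre of a Sylow
$2$-subgroup. It is normalized by a cyclic group $\<t\>$ of order $2^\ell-1$,
which acts regularly on $U\setminus\{1\}$ and is inverted by an involution $w$.
All involutions are conjugate, so $\{(t,U),(w,\<t\>)\}$ is closed.

The group $\PSL_2(\ell)$ contains a subgroup $V\<c\>\simeq A_4$. The element $c$
lies in a cyclic group of order $(\ell\pm1)/2$, which is inverted by an
involution $w$. Again all involutions are conjugate, and
$\{(c,V),(w,\<c\>)\}$ is closed.

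The same set works in $\PSL_3(3)={\rm SL}_3(3)$. Here $V$ is the diagonal
subgroup, $c$ is the matrix of a $3$-cycle, and $w$ is the negative of the matrix
of a transposition. The latter is diagonalizable, hence conjugate to an element
of $V$.

In $\PSL_2(3^\ell)$, the diagonal subgroup $\<t\>$ has odd order
$(3^\ell-1)/2>1$. It is inverted by the class $w$ of
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $t$ acts on the
upper unitriangular group $U$ as multiplication by a scalar different from $1$.
The subgroup $\PSL_2(3)\simeq A_4$ has a four-group $V$ containing $w$, and an
element $c\in U$ of order $3$. Thus $\{(w,\<t\>),(t,U),(c,V)\}$ is closed.
\qed

\begin{theorem}
Let $G$ be any finite nonsolvable group. A De Morgan formula of size $s$ and
depth $d$ is decided by a program over $G$ of length at most
\begin{equation}
\min\big\{(2+\sqrt2)^d,\ s^{1.97}\big\}\,.
\end{equation}
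\end{theorem}

\Proof
Let $H$ be a minimal nonsolvable subgroup of $G$, and $K$ a maximal normal
subgroup of $H$. Since $K$ is solvable, $H/K$ is a minimal simple group. By
Lemma \ref{l:min} and Theorems \ref{t:depth} and \ref{t:size}, the formula is
decided by a loose program over $H/K$ of the stated length. Lift the entries of
this program to $H$, and take the inverse image of its accepting set.
\qed

\subsection{One-qubit programs}

A \emph{one-qubit program} acts on a qubit in the state $|0\rangle$ by fixed
unitaries and by NOT gates controlled by input bits. Its length is the number
of controlled gates. Cosentino, Kothari and Paetznick \cite[Theorem 4]{CKP}
showed that a De Morgan formula of depth $d$ is computed exactly by such a
program of length $4^d$.

Embed $A_5$ in ${\rm SO}(3)\simeq{\rm PU}(2)$ in such a way that some involution
$z$ is the class of the NOT gate. Every rotation is a product of two
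half-turns, and these are conjugate to $z$. An instruction over $A_5$ therefore
costs at most two controlled gates. A program with output $z^f$ sends
$|0\rangle$ to $|f\rangle$ up to a phase, and Corollary \ref{c:five} gives:

\begin{corollary}
A formula of size $s$ and depth $d$ is computed exactly by a one-qubit program
of length at most $2\sqrt2\,\min\{(2+\sqrt2)^d,\,s^{1.99}\}$.
\qed
\end{corollary}

\end{document}
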